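\documentclass[10pt]{article}
\usepackage[a4paper,left=35mm,right=35mm,top=34mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{Ext}

\title{A short proof of compactness for shape admissible uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the compactness theorem of Hinz,
Rozanova-Pierrat and Teplyaev for shape admissible domains in $\R^n$, $n\geq 2$.
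These are $(\eps,\infty)$-domains whose boundaries carry measures with upper and
lower Ahlfors bounds. When the measures converge weakly, the limit domain can be
written down: it is a component of the complement of the support of the limit
measure. A single limit of curves then shows that it has the right boundary, that
it is uniform with the same $\eps$, and that the whole sequence of domains
converges to it. As an application we give a complete proof of the existence of
optimal shapes in linear acoustics.
\end{abstract}

\section{Introduction}

To find an optimal shape by the direct method, one needs a class of domains in
which minimizing sequences have limits. The classical example consists of the
subdomains of a bounded set that satisfy a uniform cone condition,
\cite{Chenais}, \cite[Theorem 2.4.10]{HP}. If the functional contains a boundary
integral, then the measures on the boundaries must converge as well, and a limit
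of surface measures need not be a surface measure.

Motivated by the absorption of sound at rough walls, \cite{MNOR}, Hinz,
Rozanova-Pierrat and Teplyaev \cite{HRT} made the measure part of the shape. Their
\emph{shape admissible domains} are pairs $(\Omega,\mu)$, where $\Omega$ is an
$(\eps,\infty)$-domain between two fixed domains $D_0\subset D$ and $\mu$ is a
measure with support $\partial\Omega$ that obeys fixed scaling bounds. Their main
theorem, \cite[Theorem 3]{HRT}, has two parts. The first says that these classes
are compact for weak convergence of the measures together with three kinds of
convergence of the domains. The second says that convergence of the measures
implies the other three.

The proof in \cite{HRT} extracts limits of the domains, their exteriors, their
characteristic functions and their measures, and then shows that these limits fit
together. This takes a lemma on the Hausdorff convergence of cigars around
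Fr\'echet convergent curves, a dimension estimate, a covering argument that
identifies a weak$^\ast$ limit in $L^\infty$, and a separate argument for
convergence in the sense of compacts, \cite[Sections 2--4]{HRT}. The second part
of the theorem is finally deduced from the first.

Here we prove the same result, Theorem~\ref{T:compact}, in the opposite order, and
none of these steps is needed. If $\mu_m\to\mu$, we \emph{define} the limit domain
to be the component of $\R^n\setminus\supp\mu$ that contains $D_0$. Connectedness
alone shows that its compact subsets eventually lie in $\Omega_m$. One limit of
curves, which may end at any limit of points of $\overline{\Omega}_m$, gives the
rest of the geometry, Theorem~\ref{T:domains}. The characteristic functions then
converge pointwise off $\supp\mu$, a null set by Fubini's theorem. This proves the
second part directly, and the first part reduces to the weak compactness of bounded
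sets of measures. The only other tools are the Arzel\`a--Ascoli theorem, the
Portmanteau theorem and dominated convergence.

The ingredients have a history. Our limit domain is the kernel of the sequence in
the sense of Carath\'eodory \cite{Car}. Compactness properties of uniform domains
go back to V\"ais\"al\"a \cite[Section 3]{Vai}. Limits of uniform curves are used
in \cite[Lemma 1]{HRT} and, in the plane, in \cite[Section 3]{KN}, and blow-ups of
uniform domains together with their harmonic measures are studied in
\cite[Section 3]{AM}. Our Lemma~\ref{L:measures} is a standard fact, contained in
\cite[Propositions 1 and 2]{HRT}, where the Portmanteau theorem is used as well.
Related compactness theorems without boundary measures were proved by Du, Li and
Wang \cite{DLW} using fractional perimeters, and by Guan, Wang and Zhou
\cite[Proposition 3.1]{GWZ} using harmonic functions and an exterior density
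condition. Variants and applications of the theorem of \cite{HRT} appear in
\cite{CR,HRT2}.

Section~\ref{S:domains} treats the domains and Section~\ref{S:measures} the
measures. In Section~\ref{S:compact} we state the compactness theorem and complete
its proof. The last two sections are an application and play no role in that
proof. They derive the existence of optimal shapes for the Helmholtz problem,
Theorem~\ref{T:optimal}, for which an argument is outlined in
\cite[Section 7]{HRT}. No result of \cite{HRT} is used in any proof.

Throughout, $n\geq 2$, and $D_0\subset D\subset\R^n$ are fixed bounded domains, that
is, non-empty bounded connected open sets. Open balls are written $B(x,r)$,
Lebesgue measure is $\lambda^n$, and $\ell(\gamma)$ is the length of a curve
$\gamma$.

\section{Bounded uniform domains with convergent boundaries}\label{S:domains}

We use the uniformity condition in the form given by Jones \cite{Jones}.

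\begin{definition}
Let $\eps>0$. A bounded domain $\Omega\subset\R^n$ is an
\emph{$(\eps,\infty)$-domain} if any two distinct points $x,y\in\Omega$ are the
ends of a rectifiable curve $\gamma\subset\Omega$ with
\begin{equation}\label{E:uniform}
\ell(\gamma)\leq\frac{|x-y|}{\eps}\qquad\text{and}\qquad
\dist(z,\partial\Omega)\geq\eps\,\frac{|x-z|\,|y-z|}{|x-y|},\quad z\in\gamma.
\end{equation}
\end{definition}

Non-empty compact sets $K_m\subset\overline D$ converge to a non-empty compact set
$K$ \emph{in the Hausdorff sense} if $\max_K\dist(\cdot,K_m)$ and
$\max_{K_m}\dist(\cdot,K)$ both tend to zero. In this case
$\dist(\cdot,K_m)\to\dist(\cdot,K)$ uniformly. By the compactness of $K$ and of
$\overline D$, the two requirements are equivalent, respectively, to
\begin{itemize}
\item[(H1)] every point of $K$ is a limit of points $x_m\in K_m$;
\item[(H2)] every subsequential limit of points $x_m\in K_m$ belongs to $K$.
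\end{itemize}
As in \cite[Section 2.2]{HP} and \cite{HRT}, open sets $\Omega_m\subset D$ converge
to an open set $\Omega\subset D$
\begin{itemize}
\item \emph{in the Hausdorff sense} if
$\overline D\setminus\Omega_m\to\overline D\setminus\Omega$ in the sense just
described;
\item \emph{in the sense of compacts} if each compact subset of $\Omega$ lies in
$\Omega_m$ for all large $m$, and each compact subset of
$\R^n\setminus\overline\Omega$ lies in $\R^n\setminus\overline\Omega_m$ for all
large $m$;
\item \emph{in the sense of characteristic functions} if
$\one_{\Omega_m}\to\one_\Omega$ in $L^p(\R^n)$ for all $1\leq p<\infty$.
\end{itemize}

\begin{theorem}\label{T:domains}
Let $\Omega_m$ be $(\eps,\infty)$-domains with $D_0\subset\Omega_m\subset D$, and
suppose that $\partial\Omega_m\to K$ in the Hausdorff sense. Then $D_0$ lies in a
component $\Omega$ of $\R^n\setminus K$. This component is an
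$(\eps,\infty)$-domain contained in $D$, its boundary is $K$, and
$\Omega_m\to\Omega$ in the sense of compacts and in the Hausdorff sense.
\end{theorem}

\begin{proof}
The domain $D_0$ misses every $\partial\Omega_m$, so by (H1) it misses $K$ and lies
in one component $\Omega$ of $\R^n\setminus K$. This component is open, and
$\partial\Omega\subset K$. We prove two claims.

\smallskip
(a) \emph{Each compact set $L\subset\Omega$ lies in $\Omega_m$ for all large $m$.
In particular, $\Omega\subset D$.}

Cover $L$ by finitely many closed balls in $\Omega$ and join them to a point of
$D_0$ by paths in $\Omega$. The resulting compact set misses $K$, so by (H2) it
misses $\partial\Omega_m$ for large $m$. It is connected and meets $\Omega_m$,
hence it lies in $\Omega_m$.

\smallskip
(b) \emph{Let $x$ be a subsequential limit of points $x_m\in\overline\Omega_m$, and
let $y\in\Omega\setminus\{x\}$. Then there is a curve
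$\gamma\subset\Omega\cup\{x\}$ from $y$ to $x$ that satisfies \eqref{E:uniform}
with $K$ in place of $\partial\Omega$. In particular, $x\in\overline\Omega$.}

We work along the subsequence. Moving $x_m$ by less than $1/m$, we may assume
$x_m\in\Omega_m$. By (a), $y\in\Omega_m\setminus\{x_m\}$ for large $m$. So there
are curves $\gamma_m:[0,1]\to\Omega_m$ from $y$ to $x_m$, of constant speed, such
that for all $t,t'\in[0,1]$
\begin{align*}
|\gamma_m(t)-\gamma_m(t')|&\leq\frac{|x_m-y|}{\eps}\,|t-t'|,\\
\dist(\gamma_m(t),\partial\Omega_m)&\geq
\eps\,\frac{|x_m-\gamma_m(t)|\,|y-\gamma_m(t)|}{|x_m-y|}.
\end{align*}
By Arzel\`a--Ascoli, a subsequence converges uniformly to a curve $\gamma$ from $y$
to $x$. Both inequalities pass to the limit and give \eqref{E:uniform} with $K$ in
place of $\partial\Omega$. Stop $\gamma$ when it first reaches $x$. Until then it
avoids $K$, by the distance bound and because $y\notin K$. Hence it stays in the
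component $\Omega$, which proves (b).

\smallskip
We now apply (b) three times. By (H1) it applies to every $x\in K$. Thus
$K\subset\overline\Omega\setminus\Omega$, and so $K=\partial\Omega$. By (a) it
applies to every $x\in\Omega$, and so $\Omega$ is an $(\eps,\infty)$-domain.
Finally, it shows that a compact set that meets infinitely many
$\overline\Omega_m$ also meets $\overline\Omega$. Together with (a), this is
convergence in the sense of compacts.

It remains to check (H1) and (H2) for the complements. A point of
$\overline D\setminus\Omega$ either lies in $K$, and is a limit of points of
$\partial\Omega_m\subset\overline D\setminus\Omega_m$, or lies outside
$\overline\Omega$, and belongs to $\overline D\setminus\Omega_m$ for large $m$.
This is (H1). By (a), applied to a small closed ball, no point of $\Omega$ is a
subsequential limit of points of $\overline D\setminus\Omega_m$. This is (H2).
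\end{proof}

\section{Measures, scaling conditions and weak limits}\label{S:measures}

Fix exponents $0<s<n$ and $d\geq 0$ and constants $\bar c_s^A,c_d^A>0$. For a
finite Borel measure $\mu$ we consider the conditions
\begin{equation}\label{E:scaling}
\mu(B(x,r))\leq c_d^A\,r^d\quad\text{and}\quad
\mu(\overline{B(x,r)})\geq\bar c_s^A\,r^s,\qquad x\in\supp\mu,\quad 0<r\leq1.
\end{equation}
Finite measures $\mu_m$ converge \emph{weakly} to $\mu$ if
$\int f\,d\mu_m\to\int f\,d\mu$ for all bounded continuous $f$. By the Portmanteau
theorem we then have $\mu(G)\leq\liminf_m\mu_m(G)$ for open $G$ and
$\mu(F)\geq\limsup_m\mu_m(F)$ for closed $F$.

\begin{lemma}\label{L:measures}
Let $\mu_m$ be non-zero finite Borel measures with supports
$K_m\subset\overline D$ that satisfy \eqref{E:scaling} and converge weakly to
$\mu$. Write $K=\supp\mu$. Then $\mu$ satisfies \eqref{E:scaling}, $K_m\to K$ in
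the Hausdorff sense, and $\lambda^n(K)=0$.
\end{lemma}

\begin{proof}
If $x\in K$, then $\liminf_m\mu_m(B(x,r))\geq\mu(B(x,r))>0$ for every $r>0$. Hence
$\dist(x,K_m)\to0$, which is (H1).

Now let $x_m\in K_m$ tend to $x$ along a subsequence. Along it, the translates
$\mu_m(x_m+\cdot)$ converge weakly to $\mu(x+\cdot)$, because
$f(\cdot-x_m)\to f(\cdot-x)$ uniformly on $\overline D$ for continuous $f$. So for
$0<r\leq1$,
\begin{align*}
\mu(B(x,r))&\leq\liminf_m\mu_m(B(x_m,r))\leq c_d^A\,r^d,\\
\mu(\overline{B(x,r)})&\geq\limsup_m\mu_m(\overline{B(x_m,r)})\geq\bar c_s^A\,r^s.
\end{align*}
The second line shows that $x\in K$, which is (H2). By (H1), both lines hold at
every $x\in K$, which is \eqref{E:scaling}. Finally, Fubini's theorem gives
\[
\bar c_s^A\,r^s\,\lambda^n(K)\leq\int_{\R^n}\mu(\overline{B(x,r)})\,dx
=\mu(\R^n)\,\lambda^n(B(0,1))\,r^n .
\]
Since $s<n$, letting $r\to0$ yields $\lambda^n(K)=0$.
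\end{proof}

\section{Compactness of the classes of shape admissible domains}\label{S:compact}

The following classes are those of \cite[Definition 2]{HRT}. There $D_0$ and $D$
are also assumed to be Lipschitz, which is not needed in this section.

\begin{definition}\label{D:admissible}
Let $\eps>0$, $n-1\leq s<n$, $0\leq d\leq s$ and $\bar c_s^A,c_d^A>0$. The class
\[
U_{ad}=U_{ad}(D,D_0,\eps,s,d,\bar c_s^A,c_d^A)
\]
of \emph{shape admissible domains} consists of all pairs $(\Omega,\mu)$ in which
$\Omega$ is an $(\eps,\infty)$-domain with $D_0\subset\Omega\subset D$ and $\mu$ is
a finite Borel measure with $\supp\mu=\partial\Omega$ that satisfies
\eqref{E:scaling}. The measure $\mu$ is called the \emph{boundary volume}.
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{HRT}}]\label{T:compact}
Fix the parameters in Definition~\ref{D:admissible}.
\begin{enumerate}
\item[(i)] Every sequence in $U_{ad}$ has a subsequence that converges to an
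element of $U_{ad}$ simultaneously in the Hausdorff sense, in the sense of
characteristic functions, in the sense of compacts, and in the sense of weak
convergence of the boundary volumes.
\item[(ii)] If $(\Omega_m,\mu_m)\in U_{ad}$ and $\mu_m\to\mu$ weakly, then the
whole sequence converges in all these senses to $(\Omega,\mu)\in U_{ad}$, where
$\Omega$ is the component of $\R^n\setminus\supp\mu$ that contains $D_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). By Lemma~\ref{L:measures}, $\mu$ satisfies \eqref{E:scaling},
and the boundaries $\partial\Omega_m$ converge to the Lebesgue null set $\supp\mu$.
By Theorem~\ref{T:domains}, $(\Omega,\mu)\in U_{ad}$, and $\Omega_m\to\Omega$ in the
Hausdorff sense and in the sense of compacts. The latter gives
$\one_{\Omega_m}\to\one_\Omega$ at every point outside $\partial\Omega=\supp\mu$,
hence in $L^p(\R^n)$, $1\leq p<\infty$, by dominated convergence.

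For (i), cover $\overline D$ by $N$ balls of diameter less than one. If
$(\Omega,\mu)\in U_{ad}$, then each of them that meets $\supp\mu$ lies in a unit
ball centered on $\supp\mu$, so that
\begin{equation}\label{E:mass}
\mu(\R^n)\leq N c_d^A .
\end{equation}
A sequence of measures of bounded mass on the compact set $\overline D$ has a
weakly convergent subsequence, and (ii) applies to it.
\end{proof}

\begin{remark}
The argument also works without measures. Let $\Omega$ be an
$(\eps,\infty)$-domain, $x\in\partial\Omega$, $y\in\Omega$ and $0<r<|x-y|$. Claim
(b), for a constant sequence, gives a curve from $y$ to $x$. At a point $z$ of this
curve with $|z-x|=r/2$ we have $\eps r/4\leq\dist(z,\partial\Omega)\leq r/2$, so
\begin{equation}\label{E:corkscrew}
B(z,\eps r/4)\subset\Omega\cap B(x,r).
\end{equation}
As in \cite{Jones}, the Lebesgue density theorem now gives
$\lambda^n(\partial\Omega)=0$. Every sequence of non-empty compact subsets of
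$\overline D$ has a Hausdorff convergent subsequence, \cite[Theorem 2.2.25]{HP}.
So by Theorem~\ref{T:domains} the class of all $(\eps,\infty)$-domains between
$D_0$ and $D$ is compact in each of the three senses of Section~\ref{S:domains}.
Compare \cite[Theorem 1]{HRT} and \cite{DLW}.
\end{remark}

\section{Traces along convergent sequences of measures}\label{S:traces}

We turn to the application. The facts about traces in this section are known, see
\cite{Biegert}, \cite[Section 5]{HRT} and \cite[Section 2]{HRT2}. We derive them
from one estimate for means over balls. From now on $d>n-2$, functions are complex
valued, and $c$ denotes constants that depend only on the parameters of $U_{ad}$.

By Jones' theorem, \cite[Theorem 1]{Jones}, every $(\eps,\infty)$-domain $\Omega$
has a bounded linear extension operator
$\ext_\Omega:W^{1,2}(\Omega)\to W^{1,2}(\R^n)$. Its norm is controlled by $n$,
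$\eps$ and a lower bound for the diameter of $\Omega$, see also
\cite[Theorem 2.1]{BMMM}. These norms are therefore bounded on $U_{ad}$.

Let $\mathcal M$ be the set of Borel measures $\nu$ such that $\nu\leq\mu$ for some
$(\Omega,\mu)\in U_{ad}$. They satisfy $\nu(B(x,r))\leq c\,r^d$ for all $x\in\R^n$
and $r>0$. For $r\leq1/2$ this follows from \eqref{E:scaling} by doubling the
radius, and otherwise from \eqref{E:mass}.

For $v\in W^{1,2}(\R^n)$ let $M_rv(x)$ be the mean of $v$ over $B(x,r)$.
Differentiating in the radius for smooth $v$, and then using density, we find
$|M_rv-M_\rho v|\leq\int_\rho^rM_t|\nabla v|\,dt$ everywhere, for $0<\rho<r$. For
$\nu\in\mathcal M$, Jensen's inequality and Fubini's theorem give
\[
\int (M_t|\nabla v|)^2\,d\nu\leq c\,t^{d-n}\,\|\nabla v\|_{L^2(\R^n)}^2 .
\]
Put $\theta=1-(n-d)/2>0$. By Minkowski's inequality,
$\int_0^1M_t|\nabla v|(x)\,dt$ is finite for $\nu$-a.e.\ $x$. At such points the
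\emph{trace} $\widetilde v(x)=\lim_{\rho\to0}M_\rho v(x)$ exists, and the same
inequality gives
\begin{equation}\label{E:trace}
\|\widetilde v-M_rv\|_{L^2(\nu)}\leq c\,r^\theta\,\|\nabla v\|_{L^2(\R^n)},
\qquad 0<r\leq1.
\end{equation}
The case $r=1$ shows that
$\|\widetilde v\|_{L^2(\nu)}\leq c\,\|v\|_{W^{1,2}(\R^n)}$.

At the same points $x$, Poincar\'e's inequality bounds the mean of $|v-M_rv(x)|$
over $B(x,r)$ by
\[
c\,r\,M_r|\nabla v|(x)\leq 2^nc\int_r^{2r}M_t|\nabla v|(x)\,dt,
\]
which tends to zero with $r$. If $x$ lies on the boundary of an
$(\eps,\infty)$-domain $\Omega$, it follows from \eqref{E:corkscrew} that
$\widetilde v(x)$ is also the limit of the means of $v$ over $\Omega\cap B(x,r)$.
So, up to $\nu$-null sets, the trace on $\partial\Omega$ depends only on
$v|_\Omega$, and it agrees with the continuous boundary values of $v|_\Omega$ where
these exist. We now omit the tilde.

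\begin{lemma}\label{L:traces}
Let $\nu_m,\nu\in\mathcal M$ with $\nu_m\to\nu$ weakly, let $v_m\to v$ and
$w_m\to w$ weakly in $W^{1,2}(\R^n)$, and let $a\in C(\overline D)$. Then
$\int a\,w_m\overline v_m\,d\nu_m\to\int a\,w\overline v\,d\nu$.
\end{lemma}

\begin{proof}
Fix $0<r\leq 1$. By Rellich's theorem the continuous functions $M_rv_m$ and
$M_rw_m$ converge uniformly on $\overline D$ to $M_rv$ and $M_rw$. So the claim
holds for these means. By \eqref{E:trace} and the Cauchy--Schwarz inequality,
passing to the means changes each integral by $O(r^\theta)$, uniformly in $m$. Let
$r\to0$.
\end{proof}

\section{Optimal shapes for the Helmholtz problem}\label{S:optimal}

The setting is that of \cite[Section 7]{HRT}. Let $D$, $D_0$, $D_1$ be bounded
Lipschitz domains with $\overline D=\overline D_0\cup\overline D_1$,
$D_0\cap D_1=\emptyset$ and $\partial D\not\subset\overline D_0$.\footnote{In
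\cite{HRT} the three boundaries meet in an $(n-2)$-dimensional manifold, and this
implies the last condition. Indeed, if $\partial D\subset\overline D_0$, then
$\partial D$ is open in $\partial D_0$ by invariance of domain. So $D_0$ and $D$
coincide near $\partial D$, and $\overline D_1$ misses $\partial D$.} Every domain
$\Omega$ between $D_0$ and $D$ coincides with $D$ outside $\overline D_1$. Its
boundary thus consists of the fixed part $\Sigma=\partial D\setminus\overline D_1$
and the variable absorbing part $\Gamma=\partial\Omega\cap\overline D_1$. Fix a
compact Lipschitz surface $\Gamma_{\mathrm{Dir}}\subset\Sigma$ and let
$\sigma=\mathcal H^{n-1}|_\Sigma$ be the surface measure on $\Sigma$.

Let $\hat U_{ad}$ be the class of all $(\Omega,\mu)\in U_{ad}$ such that
$\mu=\sigma+\nu$ with a measure $\nu$ carried by $\overline D_1$, and hence by
$\Gamma$. We assume that it is non-empty. The condition on $\mu$ is preserved under
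weak limits, so Theorem~\ref{T:compact} also holds for $\hat U_{ad}$.

Let $\omega>0$, let $\alpha\in C(\overline D)$ satisfy the absorption condition
$\operatorname{Im}\alpha<0$ on $\overline D_1$, and let $f\in L^2(D)$ and
$g,h\in W^{1,2}(\R^n)$. This covers the data of \cite{HRT}: every
$h\in W^{1,2}(D)$ extends to $\R^n$, and the space
$B^{2,2}_1(\Gamma_{\mathrm{Dir}})$ used there for $g$ is the trace space of
$W^{1,2}(\R^n)$, \cite[Theorem 1]{Jonsson}. Consider the closed subspace
\[
V=\{v\in W^{1,2}(\R^n):\ v=0\ \ \sigma\text{-a.e.\ on }\Gamma_{\mathrm{Dir}}\}.
\]
By Section~\ref{S:traces}, its restriction $V|_\Omega$ consists of all functions in
$W^{1,2}(\Omega)$ with zero trace on $\Gamma_{\mathrm{Dir}}$. A \emph{weak
solution} on $(\Omega,\mu)\in\hat U_{ad}$ is a function $u\in(g+V)|_\Omega$ with
\begin{equation}\label{E:weak}
\int_\Omega\nabla u\cdot\nabla\overline v\,dx
=\int_\Omega(\omega^2u-f)\,\overline v\,dx+\int(h-\alpha u)\,\overline v\,d\nu,
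\qquad v\in V.
\end{equation}
This encodes $\Delta u+\omega^2u=f$ in $\Omega$, with $u=g$ on
$\Gamma_{\mathrm{Dir}}$, $\partial u/\partial n=0$ on
$\Sigma\setminus\Gamma_{\mathrm{Dir}}$ and $\partial u/\partial n+\alpha u=h$ on
$\Gamma$. As in \cite{HRT,MNOR}, well-posedness comes from the Fredholm alternative
and unique continuation.

\begin{proposition}\label{P:wellposed}
On each $(\Omega,\mu)\in\hat U_{ad}$ there is exactly one weak solution
$u(\Omega,\mu)$.
\end{proposition}

We use one regularity result. \emph{Let $\Omega$ be an $(\eps,\infty)$-domain,
$G\subset\R^n$ open and $u\in W^{1,2}(\Omega)$, and suppose that}
\begin{equation}\label{E:local}
\int_\Omega\nabla u\cdot\nabla\overline v\,dx=\omega^2\int_\Omega u\,\overline v\,dx
\end{equation}
\emph{for all $v\in W^{1,2}(\R^n)$ with compact support in $G$. Then $u$ has a
version that is continuous on $\overline\Omega\cap G$.} This is the continuity of
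local weak solutions of the Neumann heat equation on uniform domains, applied to
the real and imaginary parts of $e^{-\omega^2t}u$. See \cite[Theorem 3.10]{GS} for
the parabolic Harnack inequality up to the boundary and \cite{Sturm} for the
H\"older continuity that it implies.

\begin{proof}[Proof of Proposition~\ref{P:wellposed}]
The embedding of $W^{1,2}(\Omega)$ in $L^2(\Omega)$ and the trace into $L^2(\nu)$
are compact, by extension, Rellich's theorem and Lemma~\ref{L:traces}. By the
Fredholm alternative it suffices to show that $u=0$ if $f=g=h=0$. Testing with
$v=\ext_\Omega u$ and taking imaginary parts gives $u=0$ $\nu$-a.e.

Let $G$ be the union of $D$ and an open ball that is centered on $\partial D$ and
misses $\overline D_0$. Then $G$ is connected, and it misses
$\Sigma\subset\partial D\cap\overline D_0$. So \eqref{E:local} holds, and $u$ is
continuous on $\overline\Omega\cap G$. Since $\mu=\nu$ on $G$ and
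$\supp\mu=\partial\Omega$, the function $u$ vanishes at every point of
$\partial\Omega\cap G$. Its extension by zero therefore lies in
$W^{1,2}_{\mathrm{loc}}(G)$, and by \eqref{E:local} it solves
$\Delta u+\omega^2u=0$ in $G$. It is thus real analytic. As it vanishes on the
non-empty open set $G\setminus\overline D$, it is zero.
\end{proof}

Given $A,B,C\geq0$, and writing $u=u(\Omega,\mu)$, we consider the energy
\[
J(\Omega,\mu)=A\int_\Omega|u|^2\,dx+B\int_\Omega|\nabla u|^2\,dx
+C\int_\Gamma|u|^2\,d\mu .
\]

\begin{theorem}[{\cite[Theorem 10]{HRT}}]\label{T:optimal}
The functional $J$ attains its minimum on $\hat U_{ad}$. More precisely, every
minimizing sequence has a subsequence $(\Omega_m,\mu_m)_m$ that converges in all
the senses of Theorem~\ref{T:compact} to a minimizer $(\Omega,\mu)$, and along
which $\ext_{\Omega_m}u(\Omega_m,\mu_m)$ converges weakly in $W^{1,2}(\R^n)$ to an
extension of $u(\Omega,\mu)$.
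\end{theorem}

\begin{proof}
By Theorem~\ref{T:compact} we may assume that the minimizing sequence converges to
some $(\Omega,\mu)\in\hat U_{ad}$. Then $\one_{\Omega_m}\to\one_\Omega$ a.e., and
$\nu_m=\mu_m-\sigma$ converges weakly to $\nu=\mu-\sigma$. Let $u_m$ and $u$ be the
corresponding weak solutions, and put
\[
t_m=\big(1+\|u_m\|_{W^{1,2}(\Omega_m)}\big)^{-1},\qquad
w_m=t_m\ext_{\Omega_m}u_m .
\]
Both sequences are bounded. Along a subsequence, $t_m\to t$ and $w_m\to w$ weakly
in $W^{1,2}(\R^n)$. Since $w_m-t_mg\in V$, also $w-tg\in V$. Whenever $v_m\to v$
weakly in $V$, equation \eqref{E:weak} on $\Omega_m$, Rellich's theorem and
Lemma~\ref{L:traces} give
\begin{equation}\label{E:limit}
\lim_m\int_{\Omega_m}\nabla w_m\cdot\nabla\overline v_m\,dx
=\int_\Omega(\omega^2w-tf)\,\overline v\,dx+\int(th-\alpha w)\,\overline v\,d\nu .
\end{equation}
For fixed $v\in W^{1,2}(\R^n)$ we have
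$\one_{\Omega_m}\nabla v\to\one_\Omega\nabla v$ in $L^2$, and therefore
\begin{equation}\label{E:fixed}
\lim_m\int_{\Omega_m}\nabla w_m\cdot\nabla\overline v\,dx
=\int_\Omega\nabla w\cdot\nabla\overline v\,dx .
\end{equation}
So the right hand sides of \eqref{E:limit} and \eqref{E:fixed} agree for all
$v\in V$. This means that $w|_\Omega$ is the weak solution with data $tf$, $tg$,
$th$, that is, $w|_\Omega=tu$. Using \eqref{E:limit} with $v_m=w_m-t_mg$ and
\eqref{E:fixed} with $v=g$, we also obtain
\[
\int_{\Omega_m}|\nabla w_m|^2\,dx\to\int_\Omega|\nabla w|^2\,dx .
\]
Moreover, $\int_{\Omega_m}|w_m|^2\,dx\to\int_\Omega|w|^2\,dx$ by Rellich's theorem,
and $\int|w_m|^2\,d\nu_m\to\int|w|^2\,d\nu$ by Lemma~\ref{L:traces}. In particular,
\[
t\,\|u\|_{W^{1,2}(\Omega)}=\lim_m\|w_m\|_{W^{1,2}(\Omega_m)}=\lim_m\,(1-t_m)=1-t,
\]
so $t>0$. Dividing by $t_m$, we conclude that $\ext_{\Omega_m}u_m$ converges weakly
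to the extension $w/t$ of $u$, and that $J(\Omega_m,\mu_m)\to J(\Omega,\mu)$.
\end{proof}

\end{document}
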